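\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\R{\mathbb{R}}
\def\mS{\mathbb{S}}
\def\M{\mathbb{M}}
\def\by{\mathbf{y}}
\def\bx{\mathbf{x}}
\def\bn{\mathbf{n}}
\def\p{\partial}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\wn{\widetilde\nabla}
\def\wD{\widetilde\Delta}
\def\wdiv{\widetilde{\operatorname{div}}\,}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}

\begin{document}

\title[Entire CMC surfaces in the Schwarzschild spacetime]{Entire spacelike CMC surfaces in the Schwarzschild spacetime and their behavior at null infinity}
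\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the entire spacelike surfaces of constant mean curvature $H_0>0$ in the maximally extended Schwarzschild spacetime. They correspond bijectively to pairs of upper semicontinuous cuts of the two future null infinities, where infinite values are allowed and exactly two pairs are excluded. In particular, any two continuous cuts are spanned by a unique entire surface, and it is complete. If a cut is given by a smooth function $f$ on $\mS^2$, the graph function $u$ has a full expansion in $r^{-1}$ and $\log r$, whose first logarithmic term is
$$
\frac1{16H_0^4}\,\Delta_{\mS^2}(\Delta_{\mS^2}+2)f\ \frac{\log r}{r^4}.
$$
Consequently the surface is $C^{3,\alpha}$ up to null infinity for all $\alpha<1$. It is smooth there if $f$ is a constant plus a first eigenfunction, and it is not $C^{3,1}$ otherwise.
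\end{abstract}

\section{Introduction}\label{s-intro}

In the Minkowski spacetime, an entire spacelike surface with constant mean curvature (CMC) $H_0>0$ is determined by the way it meets the future null infinity. Treibergs \cite{Treibergs} showed that every $C^2$ cut is attained. Bonsante, Seppi and Smillie \cite{BSS} showed that these surfaces correspond bijectively to the semicontinuous cuts which are finite at two or more points.

Consider now the Schwarzschild metric of mass $m>0$,
$$
g=-h\,dt^2+h^{-1}dr^2+r^2\sigma,\qquad h=1-\frac{2m}r,
$$
where $\sigma$ is the standard metric of $\mS^2$, and let $r_*=r+2m\log(\frac r{2m}-1)$. For a smooth function $f$ on $\mS^2$, Tam \cite{Tam} constructed a spacelike graph $t=u(\by,r)$ of mean curvature $H_0$, defined for $r$ larger than some $r_0$, such that $u=r_*+f+r^{-1}\phi+\frac12r^{-2}\psi+O(r^{-3})$. Here
\be\label{e-phi-psi}
\phi=\tfrac12\big(H_0^{-2}+|\wn f|^2\big),\qquad
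\psi=\tfrac12\big(H_0^{-2}\wD f+\la\wn|\wn f|^2,\wn f\ra\big),
\ee
and $\wn,\wD$ are the covariant derivative and the Laplacian of $\sigma$. He also proved that $u-r_*$ is Lipschitz in $(\by,r^{-1})$. In this work we solve the global problem for arbitrary cuts, and we find the exact regularity at a smooth cut.

The Kruskal extension is $\M=\{(T,X,\by)\in\R^2\times\mS^2:UV<1\}$, where $U=T-X$, $V=T+X$ and
$$
g=-a^2dU\,dV+r^2\sigma,\qquad a^2=\frac{32m^3}re^{-r/2m},\qquad UV=\Big(1-\frac r{2m}\Big)e^{r/2m}.
$$
The region $r>2m$ above is the \emph{right exterior} $\{U<0<V\}$, where $U=-e^{-(t-r_*)/4m}$ and $V=e^{(t+r_*)/4m}$. The black hole is $\{U,V>0\}$ and the white hole is $\{U,V<0\}$.

A smooth spacelike hypersurface $\Sigma\subset\M$ is called \emph{entire} if it is a graph $T=w(X,\by)$ over all of $\R\times\mS^2$. Equivalently, it is connected, properly embedded, and does not accumulate at the singularity $UV=1$; indeed, the projection to $\R\times\mS^2$ is then a covering. Along the \emph{radial line} $X\mapsto(w(X,\by),X,\by)$, $U$ decreases and $V$ increases. We define the \emph{boundary values} of $\Sigma$ by taking limits along these lines:
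\be\label{e-data}
f_+(\by)=-4m\log\Big(-\lim_{X\to+\infty}U\Big),\qquad
f_-(\by)=-4m\log\Big(-\lim_{X\to-\infty}V\Big).
\ee
They take values in $[-\infty,+\infty]$. Let $\cF$ consist of all upper semicontinuous functions $\mS^2\to[-\infty,+\infty)$ together with the constant $+\infty$. We obtain the following:

\begin{thm}\label{t-main}
Let $H_0>0$. The map $\Sigma\mapsto(f_+,f_-)$ is a bijection from the set of entire spacelike surfaces in $\M$ with constant mean curvature $H_0$ onto
$$
(\cF\times\cF)\setminus\{(+\infty,-\infty),(-\infty,+\infty)\}.
$$
Moreover:
\begin{enumerate}
\item[(i)] If $\Sigma,\Sigma'$ are two such surfaces and $f_\pm\le f'_\pm$, then $w\le w'$.
\item[(ii)] If $f_+\not\equiv\pm\infty$, the part of $\Sigma$ in the right exterior is a graph $t=u(\by,r)$ over all $r>2m$, and $u-r_*$ decreases to $f_+$ as $r\to\infty$. If $f_+\equiv+\infty$ (respectively $-\infty$), then as $X\to+\infty$, $\Sigma$ is asymptotic to the cylinder $r=$ constant of mean curvature $H_0$ in the black hole (respectively the white hole). The same holds for $f_-$ on the left.
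\item[(iii)] $\Sigma$ is complete, provided neither $f_+$ nor $f_-$ is finite at exactly one point.
\end{enumerate}
\end{thm}

Thus any two continuous cuts are spanned by exactly one entire CMC surface, and it is complete. In contrast with the Minkowski spacetime, a cut which is finite at a single point is also attained. For such a cut we prove existence and uniqueness, but we do not know whether the surface is complete.

Our second result is local at infinity. It applies both to the surfaces of Theorem \ref{t-main} and to those of \cite{Tam}.

\begin{thm}\label{t-reg}
Let $t=u(\by,r)$, $r>r_0$, be a spacelike graph of constant mean curvature $H_0>0$ such that $u-r_*$ converges pointwise to a smooth function $f$ as $r\to\infty$. Then $u-r_*$ has an asymptotic expansion to all orders in terms $r^{-i}(\log r)^j$, with finitely many $j$ for each $i$ and with coefficients in $C^\infty(\mS^2)$. The expansion can be differentiated any number of times, and it begins with
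$$
u-r_*=f+\frac\phi r+\frac\psi{2r^2}+\frac\chi{r^3}+\frac{\wD(\wD+2)f}{16H_0^4}\,\frac{\log r}{r^4}+\frac c{r^4}+O\Big(\frac{\log r}{r^5}\Big).
$$
Here $\phi,\psi$ are given by \eqref{e-phi-psi}, $\chi$ depends only on $f$ and $H_0$, and $c\in C^\infty(\mS^2)$. If $\wD(\wD+2)f\equiv0$, no logarithm occurs at any order.
\end{thm}

\begin{cor}\label{c-reg}
As a function of $\by$ and $s=r^{-1}$, $u-r_*$ is $C^{3,\alpha}$ up to $s=0$ for every $\alpha<1$. The following are equivalent: it is $C^{3,1}$ up to $s=0$; it is $C^\infty$ up to $s=0$; $f(\by)=c_0+\mathbf c\cdot\by$ for some $c_0\in\R$ and $\mathbf c\in\R^3$.
\end{cor}

Spherically symmetric CMC surfaces in $\M$ were studied by Brill, Cavallo and Isenberg \cite{BCI}, and described completely by K.-W. Lee and Y.-I. Lee \cite{LL}. Andersson and Iriondo \cite{AI} constructed complete CMC surfaces with a constant cut in asymptotically Schwarzschild spacetimes which satisfy an interior condition. Recently Cogo \cite{Cogo} constructed entire maximal surfaces in $\M$ which are asymptotic to boosted slices. As for regularity, Stumbles \cite{Stumbles} obtained surfaces which are $C^3$ up to null infinity for nearly constant cuts, in spacetimes near the Minkowski spacetime. Li, Shi and Tam \cite{LST} computed the first three coefficients of the expansion assuming $C^4$ regularity. They found that this assumption forces a compatibility condition on $f$, and that the functions $c_0+\mathbf c\cdot\by$ satisfy it. We show that the nonlinear terms of the obstruction cancel, so that there are no other solutions.

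The main idea for Theorem \ref{t-main} is to use the Lorentzian distance in place of barriers at infinity. Hawking's bound on this distance was used in a similar way in \cite{BSS}, and the comparison of two surfaces along a longest geodesic is in the spirit of Brill and Flaherty \cite{BF}. The proof of uniqueness in \cite{BSS} relies on the completeness and the curvature bounds of Cheng and Yau \cite{CY}, which we do not have for rough cuts. We use instead time translations and a limit at infinity. For existence we use Bartnik's solution of the Dirichlet problem and his gradient estimate \cite{B84,B88}. A causal effect of positive mass, found by Penrose \cite{Penrose}, prevents the limits from becoming null. The last steps of the proof of Theorem \ref{t-reg} follow the usual scheme for uniformly degenerate equations, as in \cite{AC}.

The paper is arranged as follows. In \S\ref{s-prelim} we relate the boundary values to the causal structure. In \S\ref{s-est} we collect the estimates for CMC surfaces. Theorem \ref{t-main} is proved in \S\ref{s-cmc}, and Theorem \ref{t-reg} and Corollary \ref{c-reg} in \S\ref{s-reg}.

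\section{Future null infinity and entire graphs}\label{s-prelim}

\subsection{Future null infinity}
In the right exterior let $v=t-r_*$ and $s=r^{-1}$. Then
$$
g=s^{-2}\bar g,\qquad \bar g=-s^2h\,dv^2+2\,dv\,ds+\sigma .
$$
The metric $\bar g$ extends smoothly across $\cI^+=\{s=0\}$. This is a null hypersurface generated by the $v$-lines, and future timelike curves cross it only in the direction of decreasing $s$. A graph $v=Q(\by,s)$ is spacelike if and only if
\be\label{e-L}
L:=2Q_s-s^2hQ_s^2-|\wn Q|^2>0 .
\ee

\vskip .2cm
{\it Convention}: The mean curvature is $\frac13\operatorname{div}\bn$, where $\bn$ is the future unit normal. So if two spacelike surfaces touch, the one lying to the future has mean curvature at least that of the other at that point. We write $d$ for the Lorentzian distance and $D^\pm$ for domains of dependence. The reflection $X\mapsto-X$ exchanges $U$ with $V$ and $f_+$ with $f_-$, so we usually state results for $f_+$ only.

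\subsection{Entire graphs}
In this subsection $\Sigma\subset\M$ is an achronal graph of a continuous function $w$ on $\R\times\mS^2$. We call it an \emph{achronal entire graph}. Then $I^\pm(\Sigma)=\{\pm(T-w)>0\}$, and we denote the closures of these sets by $\Sigma^\pm$. An entire spacelike surface is acausal, because $T-w$ has positive derivative at each of its zeros along a future causal curve.

Along radial lines $U$ is nonincreasing and $V=U+2X$ is nondecreasing, strictly so if $\Sigma$ is spacelike. Since $UV<1$, the limit of $U$ as $X\to+\infty$ lies in $[-\infty,0]$. Hence \eqref{e-data} defines $f_\pm$ for $\Sigma$. As an infimum of continuous functions, this limit is upper semicontinuous, and so is $f_+$. Also,
\be\label{e-lower}
U\ge-e^{-f_+(\by)/4m}\quad\text{on }\Sigma.
\ee
In particular, a point $(\by,s,v)$ of the right exterior with $v<f_+(\by)$ lies in $I^-(\Sigma)$.

\begin{lma}\label{l-past}
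\begin{enumerate}
\item[(i)] If $V\to\infty$ and $U\to0$ along a sequence $p_j\in\Sigma^-$, then $U\ge0$ on $\Sigma$ and $f_+\equiv+\infty$. In particular, $f_+$ always belongs to $\cF$.
\item[(ii)] If $f_+\not\equiv-\infty$, then for each $V_0$ there is $U_0$ such that $\{U\le U_0,\ V\le V_0\}\subset I^-(\Sigma)$.
\end{enumerate}
\end{lma}

\begin{proof}
(i) Let $p$ be a point with $U<0$. From $p$ we can move along timelike curves into the right exterior, and then reach every value of $\by$ within a compact part of it. For large $j$ we can continue to $p_j$ along a radial timelike segment. Hence $\{U<0\}\subset I^-(\Sigma)$, which gives the first assertion. If $f_+(\by)=+\infty$ for one $\by$, we apply this to the radial line over $\by$.

(ii) This is the effect found in \cite{Penrose}. Let $f_+(\by_0)>-\infty$. Moving to the future along a radial null line, we need only consider points with $V=V_0>0$. Such a point has $t+r_*=t_0:=4m\log V_0$, and $R:=r_*\to\infty$ as $U\to-\infty$. Fix $\Lambda$ with $t_0-2\Lambda+1<f_+(\by_0)$.

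We have $g=h(-dt^2+\hat g)$ with $\hat g=dr_*^2+r^2h^{-1}\sigma$. Since $r_*-rh^{-1/2}\to\infty$,
$$
\hat g\le d\varrho^2+\varrho^2\sigma\quad\text{for }\varrho:=r_*-\Lambda\ge\varrho_0,
$$
for some $\varrho_0>0$. In the Euclidean space, any two points of the sphere of radius $R-\Lambda$ can be joined, outside the ball of radius $\varrho_0$, by a path of length at most $2(R-\Lambda)+o(1)$ as $R\to\infty$. So for large $R$ there is a future causal curve from our point to a point over $\by_0$ with $r_*=R$ and $v\le t_0-2\Lambda+1$. The latter point lies in $I^-(\Sigma)$.
\end{proof}

\begin{lma}\label{l-curve}
Let $\gamma$ be a future inextendible causal curve in $\Sigma^-$. Then $V\to\infty$ or $U\to\infty$ along $\gamma$. In the first case $U\le0$ on $\gamma$, $f_+\not\equiv-\infty$, and $\gamma\subset(\Sigma')^-$ for every achronal entire graph $\Sigma'$ with $f'_+\ge f_+$.
\end{lma}

\begin{proof}
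Both $U$ and $V$ are nondecreasing along $\gamma$. If both were bounded, $\gamma$ would stay in a compact subset of $\M$, which is impossible. Suppose $V\to\infty$. Then $U\le0$ because $UV<1$. If $U\to0$, then $f_+\equiv f_+'\equiv+\infty$ by Lemma \ref{l-past}(i), and $\gamma\subset\{U\le0\}\subset(\Sigma')^-$.

Otherwise $s\to0$ and $v\to v_\infty\in\R$. Since $v-s$ is a time function for $\bar g$ near $\cI^+$, $\gamma$ has an endpoint $e=(\by_\infty,0,v_\infty)\in\cI^+$. Fix $X_0$. At a late point $(T,X,\by)$ of $\gamma$ we have
$$
U\le w(X,\by)-X\le w(X_0,\by)-X_0.
$$
Passing to the limit along $\gamma$ and then letting $X_0\to\infty$, we get $v_\infty\le f_+(\by_\infty)\le f'_+(\by_\infty)$. In particular $f_+\not\equiv-\infty$.

If $f'_+\equiv+\infty$ we conclude as before. If not, a radial line of $\Sigma'$ converges to $e'=(\by_\infty,0,f'_+(\by_\infty))$, which is in the causal future of $e$. Let $p$ be a point of the right exterior in the timelike past of a point of $\gamma$. In the extension of $\bar g$, the open set $I^+(p)$ contains $e$, hence $e'$, hence a point of $\Sigma'$. A timelike curve from $p$ to that point stays in $s>0$. So $p\in I^-(\Sigma')$, and $\gamma\subset(\Sigma')^-$ follows.
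\end{proof}

The time reversal of the first assertion says that $U\to-\infty$ or $V\to-\infty$ along a past inextendible causal curve in $\Sigma^+$. If $U\to-\infty$, then $V\ge0$ on the curve, and Lemma \ref{l-past}(ii) forces $f_+\equiv-\infty$. We record this as follows:
\be\label{e-pastcurve}
\begin{gathered}
\text{for a past inextendible causal curve in $\Sigma^+$, either}\\
V\ge0\text{ on it and }f_+\equiv-\infty,\quad\text{or}\quad U\ge0\text{ on it and }f_-\equiv-\infty .
\end{gathered}
\ee

\begin{cor}\label{c-domain}
Let $\Sigma,\Sigma'$ be entire spacelike surfaces with $f_+\le f_+'$. Then $\Sigma^-\cap(\Sigma')^+\cap\{V>0\}\subset D^-(\Sigma)$. If also $f_-\le f'_-$, then $\Sigma^-\cap(\Sigma')^+\subset D^-(\Sigma)$.
\end{cor}

\begin{proof}
A future inextendible causal curve from a point of $(\Sigma')^+$ enters $I^+(\Sigma')$. If it started in $\Sigma^-$ and missed $\Sigma$, this would contradict Lemma \ref{l-curve} or its reflection. The reflected case does not occur if the curve starts in $\{V>0\}$.
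\end{proof}

\begin{cor}\label{c-null}
If an achronal entire graph contains an inextendible null geodesic $\gamma$, then $(f_+,f_-)$ is $(-\infty,+\infty)$ or $(+\infty,-\infty)$.
\end{cor}

\begin{proof}
By \eqref{e-pastcurve} and symmetry we may assume that $V\ge0$ on $\gamma$ and $f_+\equiv-\infty$. By Lemma \ref{l-curve}, $U\to\infty$ to the future and $V\le0$ on $\gamma$. So $V=0$ on $\gamma$, and the reflection of Lemma \ref{l-past}(i) gives $f_-\equiv+\infty$.
\end{proof}

\section{Estimates on CMC surfaces}\label{s-est}

We use the following facts from \cite[Chapter 14]{ONeill}. If $\Sigma$ is an acausal spacelike hypersurface without boundary, then $D^+(\Sigma)\cup D^-(\Sigma)$ is open and globally hyperbolic. On this set the distance to $\Sigma$ is continuous, and it is attained by a geodesic normal to $\Sigma$. The next lemma is classical, and part (i) is Hawking's bound.

\begin{lma}\label{l-dist}
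Let $\Sigma,\Sigma'$ be acausal spacelike surfaces with mean curvature $H_0>0$ in a Ricci flat spacetime.
\begin{enumerate}
\item[(i)] If $p\in D^-(\Sigma)$, then $d(p,\Sigma)\le H_0^{-1}$.
\item[(ii)] The restriction of $d(\Sigma',\cdot)$ to $\Sigma$ has no positive local maximum at a point of $D^+(\Sigma')$.
\end{enumerate}
\end{lma}

\begin{proof}
Let a maximizing geodesic be parametrized by arclength $\lambda\in[0,\ell]$, with $\ell>0$. Sum the second variation over the fields $\varphi E_i$, where the $E_i$ form a parallel orthonormal frame normal to the geodesic. This gives
$$
H_0\varphi(\ell)^2-H_0\varphi(0)^2\le\int_0^\ell(\varphi')^2,
$$
where $\varphi(0)=0$ is required in (i). The choice $\varphi=\lambda$ proves (i). The choice $\varphi=1+H_0\lambda$ violates the inequality, which proves (ii).
\end{proof}

In the black hole put $U=e^{\eta-\xi}$ and $V=e^{\eta+\xi}$, with $\eta<0$. Then
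$$
g=b^2(-d\eta^2+d\xi^2)+r^2\sigma,\qquad b=ae^\eta=4m\sqrt{2m/r-1}.
$$
The cylinder $\eta=$ constant has mean curvature
\be\label{e-cyl}
\cH(\eta)=\frac{\p_\eta\log(br^2)}{3b}=\frac{2r-3m}{3r^{3/2}(2m-r)^{1/2}},
\ee
which decreases strictly from $+\infty$ to $-\infty$ as $\eta$ increases. The mean curvature $H$ of a surface $\eta=\varphi(\xi)+$ constant satisfies
\be\label{e-cylgraph}
H\sqrt{1-(\varphi')^2}=\cH(\eta)+\frac{\varphi''}{3b(1-(\varphi')^2)} .
\ee

\begin{lma}\label{l-cyl}
Let $\Sigma$ be an entire spacelike surface with constant mean curvature $H\in\R$. Then $\cH(\eta)\ge H$ on the part of $\Sigma$ in the black hole. If $U>0$ on $\Sigma$, then $\cH(\eta)\to H$ uniformly as $X\to+\infty$.
\end{lma}

\begin{proof}
Let $q\in\Sigma$ be in the black hole, and let
$$
\varphi(\xi)=\e\Big(\sqrt{1+(\xi-\xi(q))^2}-1\Big).
$$
Since $\eta<0$ and $\Sigma$ is closed in $\R^2\times\mS^2$, the set $\Sigma\cap\{\eta-\varphi\ge\eta(q)\}$ is compact. At a maximum point of $\eta-\varphi$ we have $\eta\ge\eta(q)$, so \eqref{e-cylgraph} gives $H\le\cH(\eta(q))+O(\e)$. Letting $\e\to0$ proves the first assertion.

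Suppose $U>0$ on $\Sigma$. We first show that $UV$ is bounded below by a positive constant on $\Sigma\cap\{X\ge0\}$. On this set the function $\Phi=(U+\e)V\ge2\e X$ attains its minimum, and $0<UV<\Phi$. The future unit normal of the level sets of $\Phi$ is $a^{-1}\Phi^{-1/2}((U+\e)\p_U+V\p_V)$. Their mean curvature is therefore
$$
\frac1{3a\sqrt\Phi}\Big(1+(\Phi+UV)\frac{d\log(ar^2)}{d(UV)}\Big).
$$
This exceeds $H$ where $0<UV<\Phi\le c_0$, for some $c_0>0$ independent of $\e$. So either $\min\Phi\ge c_0$, or the minimum is attained at $X=0$. Letting $\e\to0$, we conclude that $\eta\ge\eta_1$ on $\Sigma\cap\{X\ge0\}$ for some $\eta_1\in\R$.

On $\Sigma$ we have $\xi\to\infty$ uniformly as $X\to+\infty$. Fix $\e$. If $X(q)$ is large, $\eta+\varphi$ attains its minimum over $\Sigma\cap\{X\ge0\}$ at an interior point, and there $\eta_1\le\eta\le\eta(q)$. By \eqref{e-cylgraph} applied to $-\varphi$, we get $H\ge\cH(\eta(q))-C\e$, with $C$ independent of $q$ and $\e$. The second assertion follows.
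\end{proof}

The time reversal $(U,V)\mapsto(-V,-U)$ changes the sign of $H$, and gives the corresponding statements in the white hole. Fix $z_0\in(0,1)$ such that $\cH<-H_0$ where $UV\ge z_0$. Then
\be\label{e-z0}
UV<z_0\quad\text{on every entire surface with mean curvature }H_0 .
\ee

\begin{lma}\label{l-ends}
Let $\Sigma$ be an entire spacelike surface with mean curvature $H_0>0$. If $f_+\equiv+\infty$, then $U>0$ on $\Sigma$. If $f_+\equiv-\infty$, then $V<0$ on $\Sigma$. Moreover, Theorem \ref{t-main}(ii) holds.
\end{lma}

\begin{proof}
The first assertion follows from \eqref{e-lower} and strict monotonicity. Let $f_+\equiv-\infty$, and suppose $V\ge0$ somewhere on $\Sigma$. Following a radial line, we find a point $q\in\Sigma$ in the right exterior. Let $p_\lambda$ be obtained from $q$ by decreasing $t$ by $\lambda>0$. Since $V(p_\lambda)>0$, Lemma \ref{l-curve} shows that $p_\lambda\in D^-(\Sigma)$. But $d(p_\lambda,q)\ge\lambda\sqrt{h(q)}$ is unbounded, contrary to Lemma \ref{l-dist}(i). So $V<0$. In both cases Lemma \ref{l-cyl} gives the convergence to a cylinder.

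If $f_+\not\equiv\pm\infty$, then on each radial line $U$ is eventually negative, and $V\to\infty$ by Lemma \ref{l-past}(ii). On the part of the line where $U<0<V$, the function $-UV$ increases from $0$ to $\infty$ with positive derivative, while $v$ decreases to $f_+$. This proves the rest.
\end{proof}

Next we need Bartnik's gradient estimate \cite{B84,B88}. We include its proof in order to record the dependence on the mean curvature. Let $e_0$ be a future unit timelike vector field, and let $\|\cdot\|$ be the norm of the Riemannian metric $g+2e_0^\flat\otimes e_0^\flat$. The \emph{tilt factor} of a spacelike surface is $\nu=-g(e_0,\bn)\ge1$.

\begin{lma}\label{l-tilt}
For each $\Lambda\ge1$ there are $k,C>0$ with the following property. Let $\Sigma$ have constant mean curvature $H$ in a Ricci flat spacetime, and let $\tau$ be a smooth function on the spacetime. Suppose $\tau^k\nu$ has a local maximum on $\Sigma$ at a point $p$ where
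$$
0<\tau\le\Lambda,\quad g(\nabla\tau,\nabla\tau)\le-\Lambda^{-1},\quad \|\nabla\tau\|,\|\nabla^2\tau\|,\|\nabla e_0\|,\|\nabla^2e_0\|\le\Lambda .
$$
Then $\nu(p)\le C(1+|H|)$.
\end{lma}

\begin{proof}
Let $A$ be the second fundamental form, and let $\lambda$ be its eigenvalue of largest modulus. Then
$$
|A|^2\ge\lambda^2+\tfrac12(3H-\lambda)^2\ge\tfrac54\lambda^2-\tfrac92H^2.
$$
Unit tangent vectors of $\Sigma$ and $\bn$ have $\|\cdot\|\le\sqrt2\,\nu$, and $\operatorname{div}_\Sigma A=0$ by the Codazzi equation. Differentiating $\nu$ we get at $p$
$$
|\nabla^\Sigma\nu|\le|\lambda|\nu+C\nu^2,\qquad \Delta_\Sigma\nu\ge|A|^2\nu-C(|A|\nu^2+\nu^3).
$$
Hence $\Delta_\Sigma\log\nu\ge\frac18|\nabla^\Sigma\log\nu|^2-C(\nu^2+H^2)$. We also have
$$
|\nabla^\Sigma\tau|^2=g(\nabla\tau,\nabla\tau)+\bn(\tau)^2\ge c\nu^2-C,\qquad |\Delta_\Sigma\tau|\le C(\nu^2+H^2),
$$
with $c,C>0$ depending only on $\Lambda$. At $p$ we have $\nabla^\Sigma\log\nu=-k\nabla^\Sigma\log\tau$ and $\Delta_\Sigma(\log\nu+k\log\tau)\le0$. After multiplying by $\tau^2$, we obtain for $k>8$
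$$
(k^2/8-k)(c\nu^2-C)\le C(1+k)(\nu^2+H^2).
$$
The lemma follows by fixing $k$ large.
\end{proof}

The following is a version of the convergence theorem in \cite{B88} in which the metric may vary.

\begin{lma}\label{l-compact}
Let $g_j$ be Ricci flat Lorentz metrics on open sets exhausting a manifold, converging to a Lorentz metric $g_\infty$ in $C^\infty_{\rm loc}$. Let $\Sigma_j$ be acausal spacelike surfaces, closed in these open sets, with the same constant mean curvature. Suppose they converge locally in the Hausdorff sense to a closed achronal hypersurface $\Sigma$. If $\Sigma$ contains no inextendible null geodesic, then $\Sigma$ is smooth and spacelike, and the convergence is locally smooth.
\end{lma}

\begin{proof}
Call $p\in\Sigma$ regular if the conclusion holds near $p$. Let $B$ be a small ball about $p$, compactly contained in a convex normal neighborhood for $g_\infty$. We take causal relations within this neighborhood.

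Suppose $J^+(p)\cap\Sigma\cap\p B=\emptyset$. For a point $o\in I^-(p)$ close to $p$, we have $J^+(o)\cap\Sigma_j\cap\p B=\emptyset$ for large $j$. On $I^+(o)$ put $\tau=d(o,\cdot)-\frac12d(o,p)$, where $d$ is the local distance of $g_\infty$. This function is smooth with timelike gradient on the compact set $\{\tau\ge0\}\cap\overline B$. Applying Lemma \ref{l-tilt} at the maximum of $\tau^k\nu$, we bound the tilt factor of $\Sigma_j$ near $p$ uniformly in $j$. The equation is then uniformly elliptic. By \cite[Theorem 13.6]{GT} and the Schauder estimates, $p$ is regular. The same holds if $J^-(p)\cap\Sigma\cap\p B=\emptyset$.

So if $p$ is not regular, there are causal geodesics from $p$ to points of $\Sigma$ in both time directions. By achronality they form an unbroken null geodesic, which lies in $\Sigma$. Its endpoints are not regular either. Applying the same argument at the endpoints, we see that its maximal extension lies in $\Sigma$.
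\end{proof}

\section{Uniqueness and construction of CMC surfaces}\label{s-cmc}

\subsection{Uniqueness}

\begin{prop}\label{p-comp}
Let $\Sigma,\Sigma'$ be entire spacelike surfaces with mean curvature $H_0>0$ and $f_\pm\le f'_\pm$. Then $w\le w'$.
\end{prop}

\begin{proof}
Let $\Omega=\Sigma^-\cap(\Sigma')^+$. By Corollary \ref{c-domain}, $\Omega\subset D^-(\Sigma)$.

We claim that also $\Omega\subset D^+(\Sigma')$. Suppose a past inextendible causal curve from $q\in\Omega$ misses $\Sigma'$. By \eqref{e-pastcurve} and symmetry, we may assume $V(q)\ge0$ and $f'_+\equiv-\infty$. Then $f_+\equiv-\infty$, so $V<0$ on $\Sigma^-$ by Lemma \ref{l-ends}. This is a contradiction.

Hence $\delta:=d(\Sigma',\cdot)$ is continuous on $\Sigma^-$. By Lemma \ref{l-dist}(i),
\be\label{e-delta}
\delta\le H_0^{-1}\quad\text{on }\Sigma^- .
\ee
We will show that one of the following holds on $\Sigma$:
\be\label{e-alt}
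\delta\to0\text{ as }X\to+\infty,\qquad\text{or}\qquad\sup_{X\ge X_0}\delta=\max_{X=X_0}\delta\ \text{ for some }X_0 .
\ee
The same then holds at the other end. If $w>w'$ somewhere, it follows that $\delta$ attains a positive maximum on $\Sigma$, contrary to Lemma \ref{l-dist}(ii). So it remains to prove \eqref{e-alt}.

\vskip .2cm
{\it Case 1: $f_+\not\equiv+\infty\equiv f'_+$, or $f_+\equiv-\infty\not\equiv f'_+$.} We use Lemma \ref{l-ends}. For large $X$, in the first situation $U<0$ on $\Sigma$ and $U>0$ on $\Sigma'$. In the second, $V<0$ on $\Sigma$ and $V>0$ on $\Sigma'$. So $w<w'$ and $\delta=0$ for large $X$.

\vskip .2cm
{\it Case 2: $f_+\equiv f'_+\equiv+\infty$, or $f_+\equiv f'_+\equiv-\infty$.} Both ends are asymptotic to the same cylinder. Let $q\in\Sigma$ with $X(q)\to+\infty$, and let $p\in\Sigma'\cap J^-(q)$. Then $U(p)\le U(q)$, and $U(q)$ tends to $0$ or to $-\infty$ respectively. By Lemma \ref{l-ends} and the monotonicity of $U$ on $\Sigma'$, $X(p)\to+\infty$. So $r(p)$ and $r(q)$ tend to the radius of the cylinder. A causal curve from $p$ to $q$ stays in the black hole, or in the white hole, and has length at most
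$$
\Big|\int_{r(p)}^{r(q)}|h|^{-1/2}dr\Big|.
$$
So $\delta(q)\to0$.

\vskip .2cm
{\it Case 3: neither $f_+$ nor $f_+'$ is identically $\pm\infty$.} The ends are graphs of functions $u,u'$ of $\bx=r\by\in\R^3$. We first show that
$$
\kappa:=\limsup_{|\bx|\to\infty}(u-u')\le0 .
$$
By \eqref{e-delta}, $\sqrt h\,(u-u')\le H_0^{-1}$, so $\kappa<\infty$. Suppose $\kappa>0$, and choose $\bx_j\to\infty$ with $(u-u')(\bx_j)\to\kappa$. Translate the coordinates $(t,\bx)$ so that $(u'(\bx_j),\bx_j)$ becomes the origin. The metrics converge smoothly on compact sets to the Minkowski metric. Along a subsequence, the graph functions converge to $1$-Lipschitz functions $\bar u,\bar u'$ on $\R^3$ with
$$
\bar u\le\bar u'+\kappa,\qquad\bar u(0)=\kappa,\qquad\bar u'(0)=0.
$$
Applying \eqref{e-delta} to straight timelike segments gives
\be\label{e-sep}
\bar u(\bx)-\bar u'(\bx')\le\sqrt{|\bx-\bx'|^2+H_0^{-2}}\qquad\text{for all }\bx,\bx'\in\R^3 .
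\ee

A $1$-Lipschitz entire graph which contains a null line is a null plane. If $\bar u'(\bx)=\bx\cdot\mathbf e$ with $|\mathbf e|=1$, then \eqref{e-sep} fails for $\bx=0$, $\bx'=-\lambda\mathbf e$ and $\lambda$ large. Similarly the graph of $\bar u$ is not a null plane. By Lemma \ref{l-compact}, both graphs are smooth and spacelike with mean curvature $H_0$. The strong maximum principle gives $\bar u=\bar u'+\kappa$.

Now \eqref{e-sep} shows that for a fixed large $\rho$ we have $\bar u'(\bx)-\bar u'(\bx')\le\rho-\kappa/2$ whenever $|\bx-\bx'|=\rho$. Hence $\bar u'\le(1-\frac\kappa{2\rho})|\bx|+C$, and $\bar u'-(|\bx|^2+4H_0^{-2})^{1/2}$ attains its maximum. There a hyperboloid of mean curvature $H_0/2$ touches the graph from the future. This is impossible, so $\kappa\le0$.

Choose $X_0$ such that $\Sigma\cap\{X\ge X_0\}$ lies in the right exterior. For $q$ in this set and $\e>0$, let $q_\e\in\Sigma^-$ be obtained by decreasing $t$ by $\e$. Since $\kappa\le0$, the continuous function $q\mapsto\delta(q_\e)$ vanishes for large $X$. The points $q_\e$ form a surface with mean curvature $H_0$. By Lemma \ref{l-dist}(ii), the maximum of this function is attained at $X=X_0$. Letting $\e\to0$ gives the second alternative in \eqref{e-alt}.
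\end{proof}

\subsection{Existence}
We use the following case of Bartnik's theorem \cite[Theorem 4.1]{B88}.

\begin{quote}
Let $S$ be a compact acausal spacelike hypersurface with boundary in a smooth globally hyperbolic spacetime, and suppose its domain of dependence has compact closure. For each constant $H_0$, $S$ can be deformed along timelike curves, keeping $\p S$ fixed, to an achronal hypersurface whose interior is smooth and spacelike with mean curvature $H_0$.
\end{quote}

The singular set allowed in that theorem consists of null geodesics joining points of $\p S$, so it is empty here.

\begin{prop}\label{p-exist}
Each pair in $\cF\times\cF$ other than $(+\infty,-\infty)$ and $(-\infty,+\infty)$ is the pair of boundary values of an entire spacelike surface with mean curvature $H_0$.
\end{prop}

\begin{proof}
{\it Step 1: a reference surface.} Assume first that $f_\pm$ are smooth and finite. Let $c\ge\max f_+$ and $\Lambda>\max|\wn f_+|^2$. Let $\vartheta$ be a nonincreasing cutoff function which equals $1$ near $0$ and vanishes near $1$. On $0<s\le s_0$ put
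$$
Q=c+\vartheta(s/s_0)(f_+-c)+\Lambda s .
$$
Then $\Lambda\le Q_s\le\Lambda+C/s_0$. So for small $s_0$ we have $s^2Q_s\le1$ and $L\ge Q_s-|\wn Q|^2>0$. Thus the graph $v=Q$ is spacelike, and it is spherically symmetric near $s=s_0$. Do the same on the left, and join the two pieces using a spacelike curve through the origin of the $(U,V)$-plane. We get an entire spacelike surface $S\subset\{UV\le0\}$ with boundary values $f_\pm$.

We claim that for any achronal entire graph $\Sigma$, with boundary values $f^\Sigma_\pm$,
\be\label{e-upper}
d(p,\Sigma)\le H_0^{-1}\ \text{ for all }p\in S\cap\{V>0\}\quad\Longrightarrow\quad f_+^\Sigma\le f_+ .
\ee
Indeed, suppose $f^\Sigma_+(\by)>f_+(\by)+\e$. Then $(\by,s/2,f_+(\by)+\e)\in I^-(\Sigma)$. For small $s$, the coordinate segment from $(\by,s,f_+(\by)+\Lambda s)\in S$ to this point is future timelike, with length at least $\sqrt{\e/2s}$. This is unbounded as $s\to0$.

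\vskip .2cm
{\it Step 2: smooth boundary values.} Keep the functions $a$ and $r$ for $UV\le z_0$. Extend them to smooth positive functions of $UV\in\R$ so that the cylinders in $\{U,V>0,\ UV\ge z_0\}$ have mean curvature less than $-H_0$. By the first expression in \eqref{e-cyl}, it suffices to extend $a$ and then to let $\log r$ decrease fast enough. By time symmetry, the cylinders in $\{U,V<0,\ UV\ge z_0\}$ have mean curvature greater than $H_0$.

The new metric on $\R^2\times\mS^2$ is globally hyperbolic. The domain of dependence of $S_j=S\cap\{|X|\le j\}$ is bounded, because both radial null lines through any of its points must meet $S_j$. Bartnik's theorem gives a graph $\Sigma_j$ over $\{|X|\le j\}$ with mean curvature $H_0$ and $\p\Sigma_j=\p S_j$. Comparing with a cylinder at a maximum point of $UV$ shows that $UV<z_0$ on $\Sigma_j$. So $\Sigma_j$ and the region between $S_j$ and $\Sigma_j$ lie where the metric is unchanged.

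Let $p\in S_j$ lie below $\Sigma_j$. A future causal curve from $p$ stays above $S$, so it can leave the compact region between the two graphs only through the interior of $\Sigma_j$. Hence $p\in D^-(\Sigma_j)$, and $d(p,\Sigma_j)\le H_0^{-1}$ by Lemma \ref{l-dist}(i). Also, $U\ge-e^{-f_+/4m}$ on $\Sigma_j$, because this holds at $X=j$ and $U$ decreases along radial lines.

The graph functions are locally uniformly bounded and Lipschitz. So a subsequence converges to an achronal entire graph $\Sigma\subset\{UV\le z_0\}$, and both inequalities pass to the limit. By \eqref{e-upper} and symmetry, $f^\Sigma_\pm=f_\pm$. By Corollary \ref{c-null} and Lemma \ref{l-compact}, $\Sigma$ is smooth and spacelike with mean curvature $H_0$.

\vskip .2cm
{\it Step 3: general boundary values.} If $f_+\equiv+\infty$, let $f^j_+=j$. Otherwise choose smooth functions $f_+^j$ which decrease pointwise to $f_+$. Define $f^j_-$ in the same way. Let $S^j$ and $\Sigma^j$ be the surfaces given by Steps 1 and 2 for $f^j_\pm$. By \eqref{e-z0}, a subsequence of the $\Sigma^j$ converges to an achronal entire graph $\Sigma$. Passing to the limit in \eqref{e-lower} gives $f^\Sigma_+\ge f_+$.

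Suppose $f_+\not\equiv+\infty$, and let $i\le j$. By Corollary \ref{c-domain} and Lemma \ref{l-dist}(i), $d(p,\Sigma^j)\le H_0^{-1}$ for $p\in S^i\cap\{V>0\}$. Letting $j\to\infty$ and using \eqref{e-upper}, we get $f^\Sigma_+\le f^i_+$ for every $i$. So $f^\Sigma_+=f_+$ in all cases, and likewise $f^\Sigma_-=f_-$. Corollary \ref{c-null} and Lemma \ref{l-compact} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
The boundary values belong to $\cF$ by Lemma \ref{l-past}. By Lemma \ref{l-ends}, $f_+\equiv+\infty$ implies $U>0$ on $\Sigma$, while $f_-\equiv-\infty$ implies $U<0$ on $\Sigma$. So the pair $(+\infty,-\infty)$ does not occur, and by symmetry neither does $(-\infty,+\infty)$. Propositions \ref{p-comp} and \ref{p-exist} now give the bijection and (i). Part (ii) is in Lemma \ref{l-ends}.

For (iii), it suffices to find on each end a proper function with bounded gradient. Suppose $f_+\equiv+\infty$. The translates of the end in $\xi$ converge to a cylinder, and the convergence is smooth by Lemma \ref{l-compact}. So $\xi$ is such a function. The case $f_+\equiv-\infty$ is the same.

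Suppose $f_+$ is finite at two points $\by_1\ne\by_2$. The Euclidean gradient of $u(\bx)$ is less than $h^{-1}$. So every subsequential limit $\bar u$ of $\rho^{-1}u(\rho\bx)$ as $\rho\to\infty$ is $1$-Lipschitz, with $\bar u(\lambda\by_i)=\lambda$ for all $\lambda>0$. This implies $\frac12\bx\cdot(\by_1+\by_2)\le\bar u\le|\bx|$. Hence there are $c>0$ and $R>2m$ such that
$$
-(1-c)r\le u\le\tfrac32r\qquad\text{for }r\ge R .
$$
Let $\nu$ be the tilt factor with respect to $h^{-1/2}\p_t$. For large $\rho$ put
$$
M(\rho)=\max_{R\le r\le\rho}\nu,\qquad \tau=4-\frac t\rho-\sqrt{1+\frac{r^2}{\rho^2}} .
$$
On the part $r\ge R$ of the end we have $\tau\le4$. Moreover, $\tau\ge1$ where $r\le\rho$, and $\tau<0$ where $r>4\rho/c$.

Consider the metric $\rho^{-2}g$ in the coordinates $(t/\rho,\bx/\rho)$. Its coefficients differ from the Minkowski ones by $O(1/r)$, and their first and second derivatives are $O(\rho/r^2)$ and $O(\rho^2/r^3)$. So the bounds in Lemma \ref{l-tilt} hold on the part of the end where $\tau>0$ and $r\ge\rho^{2/3}$, with $\Lambda$ independent of $\rho$. The mean curvature in this metric is $\rho H_0$. The maximum of $\tau^k\nu$ over $\{\tau\ge0,\ r\ge R\}$ is attained either in that part or where $r\le\rho^{2/3}$. Therefore
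$$
M(\rho)\le C\rho+CM(\rho^{2/3}) .
$$
For large $\rho$ this gives
$$
\frac{M(\rho)}\rho\le C+\frac12\,\frac{M(\rho^{2/3})}{\rho^{2/3}},
$$
so $M(\rho)/\rho$ is bounded. Thus $|\nabla^\Sigma r|\le C\nu\le Cr$, and $\log r$ is the required function.
\end{proof}

\section{Regularity at null infinity}\label{s-reg}

Let $u$ be as in Theorem \ref{t-reg}, and let $Q(\by,s)=u-r_*$ on $0<s\le s_0$. By \eqref{e-L}, $Q_s>0$. So Dini's theorem shows that $Q$ is continuous up to $s=0$, where it equals $f$. Put
$$
W=L^{-1/2},\qquad Y=(1-s^2hQ_s)W,\qquad Z=W\wn Q .
$$
Then $\bn=s(WQ_s\p_v-Y\p_s+Z)$, and the volume form of $g$ is $s^{-4}$ times that of $\bar g$. So the equation is
\be\label{e-pde}
\cM[Q]:=3Y-sY_s+s\,\wdiv Z=3H_0 .
\ee
It is elliptic where $L>0$, and it involves only the derivatives of $Q$.

\begin{lma}\label{l-barrier}
$Q=f+\phi s+O(s^2)$.
\end{lma}

\begin{proof}
By the method of characteristics, the equation $L=0$ has a smooth solution $Q^0=f+\frac12|\wn f|^2s+O(s^2)$ on $0\le s\le s_0$, after decreasing $s_0$. Its graph is a null hypersurface. Along each generator the time function $v-Q$ increases strictly, and it tends to $0$ at $\cI^+$. Hence $Q>Q^0$ for $s>0$. Let $K=4H_0^2\sup(Q-Q^0)$.

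We use barriers $Q^0+P(s)$, where $P(0)=0$, $P'=\frac12\omega^{-2}$, and $\omega(s)>0$ satisfies
$$
|s\omega'|\le\omega,\qquad sP'\le\frac{1+K}{2H_0^2} .
$$
For such a function
$$
L=\omega^{-2}\big(1-s^2hQ^0_s-\tfrac12s^2hP'\big).
$$
Hence, for small $s$, the graph is spacelike and $W/\omega-1$, $Y/\omega-1$ are $O(s)$, together with their derivatives under $s\p_s$ and $\wn$. So there are $C_1,s_1>0$, depending only on $f,m,H_0,K$, such that
$$
\big|\cM[Q^0+P]-(3\omega-s\omega')\big|\le C_1s\omega\qquad\text{for }0<s\le s_1 .
$$
Decrease $s_1$ so that $s_1\le1$, $4C_1s_1\le1$ and $Ks_1^{-2}\ge4C_1$. If $\beta\ge4C_1$ and $x=\beta s$, then $C_1s(1+x)\le x/2$.

For the upper barrier take $\omega=H_0(1+x)^{-1/2}$ with $\beta=Ks_1^{-2}$. Then $P=\frac12H_0^{-2}(s+\frac12\beta s^2)$, so $Q^0+P\ge Q$ at $s=s_1$. Also
$$
\cM[Q^0+P]\le H_0(1+x)^{-1/2}\Big(3+\frac x{1+x}\Big)<3H_0 .
$$
For the lower barrier take $\omega=H_0(1+x)$. Then $P=\frac12H_0^{-2}s/(1+\beta s)$, so $Q^0+P\le Q$ at $s=s_1$ if $\beta$ is large. Also
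$$
\cM[Q^0+P]\ge H_0(3+\tfrac32x)>3H_0 .
$$
By the maximum principle, $Q$ lies between the two barriers. Each of them equals $f+\phi s+O(s^2)$.
\end{proof}

\begin{lma}\label{l-formal}
There is $\chi\in C^\infty(\mS^2)$, depending only on $f$ and $H_0$, such that $\hat Q=f+\phi s+\frac12\psi s^2+\chi s^3$ satisfies $\cM[\hat Q]=3H_0+s^3E$, where $E$ is smooth up to $s=0$ and
$$
E|_{s=0}=\frac1{4H_0}\wD(\wD+2)f .
$$
\end{lma}

\begin{proof}
Let $W_k,Y_k,Z_k$ be the Taylor coefficients in $s$ of $W,Y,Z$ for $\hat Q$. The coefficient of $s^k$ in $\cM[\hat Q]$ is $(3-k)Y_k+\wdiv Z_{k-1}$, with $Z_{-1}=0$. We have $Y_0=W_0$, $Y_1=W_1$ and $Y_2=W_2-\phi W_0$. So $\cM[\hat Q]=3H_0+O(s^3)$ if and only if
\be\label{e-W}
W_0=H_0,\qquad W_1=-\tfrac12H_0\wD f,\qquad W_2=H_0\phi-\wdiv Z_1 .
\ee
On the other hand,
$$
\begin{aligned}
W^{-2}=L={}&\big(2\phi-|\wn f|^2\big)+2\big(\psi-\la\wn f,\wn\phi\ra\big)s\\
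&+\big(6\chi-\phi^2-|\wn\phi|^2-\la\wn f,\wn\psi\ra\big)s^2+O(s^3).
\end{aligned}
$$
So the first two conditions in \eqref{e-W} are equivalent to \eqref{e-phi-psi}, and the third determines $\chi$. Moreover, $E|_{s=0}=\wdiv Z_2$.

Let $B=\wn^2f$. Then $\wn\phi=B\wn f$ and $Z_1=H_0(B\wn f-\frac12\wD f\,\wn f)$. The Bochner formula gives $W_2=\frac1{2H_0}+H_0\Gamma$, where
$$
\Gamma=\tfrac12(\wD f)^2-|B|^2-\tfrac12\la\wn f,\wn\wD f\ra-\tfrac12|\wn f|^2 .
$$
Therefore
$$
Z_2=\tfrac12W_0\wn\psi+W_1\wn\phi+W_2\wn f=\frac1{4H_0}\wn(\wD+2)f+H_0\,\Xi,
$$
where
$$
\Xi=\tfrac12\wn\big(B(\wn f,\wn f)\big)-\tfrac12\wD f\,B\wn f+\Gamma\,\wn f .
$$

It remains to prove that $\wdiv\Xi=0$. Let $J$ be the rotation by $\pi/2$ in $T\mS^2$, and let $\Theta=B(\wn f,J\wn f)$. At a given point choose an orthonormal frame with $\wn f=\lambda e_1$ and $e_2=Je_1$. Put $\Pi=2B_{12}^2+B_{22}^2-B_{11}B_{22}$. Then
$$
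\begin{aligned}
2\Xi_1&=-\lambda^2(B_{22;1}+\lambda)-\lambda\Pi,&\qquad \Theta_2&=\lambda^2B_{12;2}+\lambda\Pi,\\
2\Xi_2&=\lambda^2B_{11;2}+\lambda B_{12}\wD f,&\qquad \Theta_1&=\lambda^2B_{12;1}+\lambda B_{12}\wD f .
\end{aligned}
$$
The Ricci identity on $\mS^2$ gives $B_{12;2}=B_{22;1}+\lambda$ and $B_{12;1}=B_{11;2}$. Hence $2\Xi=J\wn\Theta$, which is divergence free.
\end{proof}

{\it Notation}: $D$ and $\operatorname{Div}$ refer to the metric $\sigma+ds^2$, and $\theta=s\p_s$. For a function or tensor $\zeta$ which is smooth for $s>0$, we write
$$
\begin{aligned}
\zeta\in\cC^\mu&\quad\text{if}\quad|D^k\zeta|\le C_ks^{\mu-k}\ \text{ for all }k,\\
\zeta\in\cA^\mu&\quad\text{if}\quad|\theta^j\wn^k\zeta|\le C_{jk}s^\mu\ \text{ for all }j,k,
\end{aligned}
$$
near $s=0$.
\vskip .2cm

For a vector field $\mathbf F$ let $\cD\mathbf F=s\operatorname{Div}\mathbf F-3\mathbf F^s$. This operator preserves $\cC^\mu$ and $\cA^\mu$. We have $\cM[Q]=\cD\mathbf F$ with $\mathbf F=Z-Y\p_s$, which is a smooth function of $(\by,s,DQ)$ up to $s=0$ where $L>0$. Let $\zeta=Q-\hat Q$. Where $D\zeta$ is small, Taylor's formula turns \eqref{e-pde} into
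\be\label{e-zeta}
\cL\zeta:=\cD(\mathbf G\,D\zeta)=-s^3E-\cD\,\mathbf N(\by,s,D\zeta).
\ee
Here $\mathbf N$ is smooth and vanishes to second order at $D\zeta=0$. The tensor $\mathbf G$ is the derivative of $\mathbf F$ with respect to $DQ$ at $\hat Q$, and it is smooth up to $s=0$. At $s=0$, on a covector $(\xi',\xi_s)$, it is the positive definite form
$$
H_0|\xi'|^2+H_0^3\big(\xi_s-\la\wn f,\xi'\ra\big)^2 .
$$
Consequently
\be\label{e-normal}
\cL=H_0^3s^{-1}\theta(\theta-4)+\mathcal R,
\ee
where $\mathcal R$ is a polynomial in $\theta$ and $\wn$ with coefficients smooth up to $s=0$.

\begin{lma}\label{l-conormal}
$\zeta\in\cA^\mu$ for every $\mu<4$.
\end{lma}

\begin{proof}
We first note the following for a smooth function $\zeta'$ and $0<\mu<4$:
\be\label{e-linear}
\zeta'\to0\text{ uniformly as }s\to0\quad\text{and}\quad\cL\zeta'\in\cC^{\mu-1}\quad\Longrightarrow\quad\zeta'\in\cC^\mu .
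\ee
Indeed, $\cL$ is elliptic with no zeroth order term, and $\cL s^\mu\le-cs^{\mu-1}$ for small $s$ by \eqref{e-normal}. The maximum principle gives $|\zeta'|\le Cs^\mu$. The Schauder estimates on balls of radius $s/2$ then give the bounds on the derivatives.

Next we show that $\zeta\in\cC^1$. Let $s_j\to0$ and $\by_j\to\by_\infty$. In normal coordinates $y$ centered at $\by_j$, put
$$
(y,s,v)=\big(s_j\hat y,\ s_j\hat s,\ f(\by_j)+s_j\hat v\big).
$$
In the new coordinates, $g$ converges in $C^\infty_{\rm loc}(\{\hat s>0\})$ to $\hat s^{-2}(2\,d\hat v\,d\hat s+|d\hat y|^2)$. By Lemma \ref{l-barrier}, the graph of $Q$ converges to the spacelike plane
$$
\hat v=\la\wn f(\by_\infty),\hat y\ra+\phi(\by_\infty)\hat s .
$$
The convergence is smooth by Lemma \ref{l-compact}. As the sequence was arbitrary, $\zeta\in\cC^1$.

Interpolating with $\zeta=O(s^2)$ gives $\zeta\in\cC^{3/2}$. In particular $D\zeta\to0$, so \eqref{e-zeta} holds for small $s$. If $\zeta\in\cC^\mu$ with $\mu>1$, then the right side of \eqref{e-zeta} is in $\cC^{\min(3,2\mu-2)}$. Applying \eqref{e-linear} three times, we get $\zeta\in\cC^2$, then $\zeta\in\cC^3$, and then $\zeta\in\cC^\mu$ for all $\mu<4$.

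Fix $\mu\in(3,4)$. Let $\Omega^\alpha$ denote a product of $|\alpha|$ rotation fields of $\mS^2$. These fields span each tangent space, so it suffices to show that $\Omega^\alpha\zeta\in\cC^\mu$ for all $\alpha$. Suppose this holds for $|\alpha|\le k$, and let $|\alpha|=k+1$. Then $\Omega^\alpha\zeta\in\cC^{\mu-1}$, so it tends to $0$ as $s\to0$. Apply $\Omega^\alpha$ to \eqref{e-zeta}, noting that $\cD$ commutes with rotations.

The commutator $[\Omega^\alpha,\cL]\zeta$ is a sum of terms $\cD(\mathbf G'D\Omega^\beta\zeta)$ with $\mathbf G'$ smooth and $|\beta|\le k$. So it lies in $\cC^{\mu-1}$. Each term of $\Omega^\alpha\mathbf N$ contains at least two factors $D\Omega^\beta\zeta$, of which at most one has $|\beta|=k+1$. So it lies in $\cC^{2\mu-3}\subset\cC^{\mu-1}$. Hence $\cL\Omega^\alpha\zeta\in\cC^{\mu-1}$, and \eqref{e-linear} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-reg}]
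By \eqref{e-zeta} and \eqref{e-normal},
\be\label{e-ode}
H_0^3\,\theta(\theta-4)\zeta=-s^4E-s\mathcal R\zeta-s\cD\,\mathbf N(\by,s,D\zeta).
\ee
Call a finite sum of terms $c_{ij}(\by)s^i(\log s)^j$, with $i\ge4$ and $c_{ij}$ smooth, an \emph{admissible sum}. We show by induction that for $\mu=\frac72,\frac92,\dots$, the function $\zeta$ is an admissible sum modulo $\cA^\mu$. The case $\mu=\frac72$ is Lemma \ref{l-conormal}.

Assume the statement for $\mu$. The operator $\mathcal R$ preserves $\cA^\mu$, and $\mathbf N$ is at least quadratic in $D\zeta\in\cA^{5/2}$. By Taylor's formula, the right side of \eqref{e-ode} is therefore an admissible sum plus a function $G\in\cA^{\mu+1}$. Each term of this sum is the image under $\theta(\theta-4)$ of an admissible sum with the same power $s^i$. The highest power of $\log s$ is unchanged if $i>4$, and it rises by one if $i=4$. Since $\mu+1>4$, $G$ is the image of
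$$
\frac14\int_0^s\Big(\frac{s^4}{\lambda^4}-1\Big)G(\by,\lambda)\,\frac{d\lambda}\lambda\in\cA^{\mu+1}.
$$
The kernel of $\theta(\theta-4)$ consists of the functions $c_0(\by)+c_4(\by)s^4$. In our case $c_0=0$ because $\zeta\to0$, and $c_4$ is smooth because $\zeta$ is smooth for $s>0$. This completes the induction and proves the existence of the expansion.

The only term on the right side of \eqref{e-ode} with $i=4$ is $-s^4E|_{s=0}$. Since $\theta(\theta-4)(s^4\log s)=4s^4$, Lemma \ref{l-formal} shows that the coefficient of $s^4\log s$ in $\zeta$ is
$$
-\frac{E|_{s=0}}{4H_0^3}=-\frac{\wD(\wD+2)f}{16H_0^4}.
$$
The nonlinear term first contributes at $i=7$, so at most the first power of $\log s$ occurs for $i=5$. As $\log s=-\log r$, this gives the stated formula. If $E|_{s=0}\equiv0$, the induction never produces a logarithm.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-reg}]
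By Lemma \ref{l-conormal}, $Q=\hat Q+\zeta$ is $C^{3,\alpha}$ up to $s=0$ for all $\alpha<1$. If $\wD(\wD+2)f\not\equiv0$, the term $s^4\log s$ makes $\p_s^4Q$ unbounded, so $Q$ is not $C^{3,1}$. If $\wD(\wD+2)f\equiv0$, then for every $\mu$ the function $Q$ is a polynomial in $s$ with smooth coefficients modulo $\cA^\mu$. So it is smooth up to $s=0$. Finally, the kernel of $\wD(\wD+2)$ consists exactly of the functions $c_0+\mathbf c\cdot\by$.
\end{proof}

\end{document}
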